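\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}{Definition}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\spec}{spec}

\title{One-component bounded functions and starlike sublevel sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A short elementary proof is given of the theorem of Bellavita and Nicolau which describes one-component bounded analytic functions through their inner-outer factorization. The argument rests on the Maximum Principle and Schwarz's Lemma. It also shows that the sublevel sets of a one-component function are starlike at all levels close to one.
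\end{abstract}

\section{Introduction}\label{sec1}

Let $H^\infty(\D)$ denote the space of bounded analytic functions on the unit disc $\D$. For $b\in H^\infty(\D)$ with $\|b\|_\infty=1$ and $0<C<1$, write
$$
\Omega_C:=\{z\in\D:\ |b(z)|<C\},\qquad
\spec(b):=\Big\{\xi\in\partial\D:\ \liminf_{z\to\xi}|b(z)|<1\Big\}.
$$
Inner functions for which some $\Omega_C$ is connected first appeared in the work of B. Cohn \cite{C} on embeddings of model spaces. A. Baranov, E. Fricain and J. Mashreghi \cite{BFM} adapted the notion to functions which need not be inner. We use it in the form given in \cite{BN}.

\begin{defn}\label{def1}
A function $b\in H^\infty(\D)$ of norm $1$ is one-component if, for some $0<C<1$,
\begin{enumerate}[label=(\alph*)]
\item $\spec(b)\subseteq\overline{\{z\in\D:\ |b(z)|\le C\}}$,
\item $\Omega_C$ is connected.
\end{enumerate}
\end{defn}

\noindent
Let $\{z_n\}$ be the zeros of $b$, repeated according to multiplicity, let $\mu$ be the measure of its singular inner factor and let $m$ be normalized Lebesgue measure on $\partial\D$. Following C. Bishop \cite{Bi}, one gathers these data in a finite measure on $\overline\D$,
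$$
\sigma_b:=\sum_n(1-|z_n|)\delta_{z_n}+\mu+\log|b|^{-1}\,m .
$$
For $z\in\D\setminus\{0\}$ consider the Carleson square\footnote{The base arc belongs to the square, as in \cite{NR}. In \cite{BN} the square is written as a subset of $\D$, but the proof there counts the mass of the base arc in $\sigma_b(Q(z))$. This is the intended meaning, since otherwise every function without zeros would satisfy (\ref{eq:box}).}
$$
Q(z):=\big\{w\in\overline\D:\ |w|>|z|,\ \big|w/|w|-z/|z|\big|<(1-|z|)/2\big\}.
$$
The purpose of this paper is to give a simple proof of the following result of C. Bellavita and A. Nicolau \cite[Theorem 1.1]{BN}, on which their other characterizations are built. The case of inner functions is due to A. Nicolau and A. Reijonen \cite{NR}.

\begin{theorem}[Bellavita and Nicolau]\label{thm1}
A function $b\in H^\infty(\D)$ of norm $1$ is one-component if and only if, for some $0<C_1<1$,
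\begin{equation}\label{eq:box}
\sigma_b(Q(z))=0\quad\text{for every } z\in\D\setminus\{0\}\text{ with }|b(z)|\ge C_1 .
\end{equation}
\end{theorem}

\noindent
For a unimodular constant, $\sigma_b=0$, the sets in Definition \ref{def1} are empty, and there is nothing to prove. \emph{From now on $b$ is a nonconstant function in $H^\infty(\D)$ of norm $1$.}

The proofs in \cite{NR} and \cite{BN} follow a common plan. Necessity comes from harmonic measure estimates and Hall's Lemma. Sufficiency begins with a stopping time argument on dyadic squares and a two-sided estimate of $\log|b|$ in the selected squares. A hypothetical second component of the sublevel set is then mapped conformally onto $\D$, and is ruled out by showing that it produces a nonconstant inner function which is bounded below. None of these steps is needed here. Instead, we look at $b$ along radii. Let $E_b\subseteq\overline\D$ be the closed support of $\sigma_b$, which is not empty, and set
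$$
E_b^*:=\{ta:\ a\in E_b,\ 0\le t\le1\}\cap\D,\qquad c(b):=\sup_{z\in E_b^*}|b(z)| .
$$
Theorem \ref{thm1} is the equivalence of the first two conditions in the next statement.

\begin{theorem}\label{thm2}
The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $b$ is one-component.
\item Condition (\ref{eq:box}) holds for some $0<C_1<1$.
\item $c(b)<1$.
\item For every $C<1$ close enough to $1$, the set $\Omega_C$ is starlike with respect to the origin and its closure contains $\spec(b)$.
\end{enumerate}
Moreover, if Definition \ref{def1} is satisfied with some $C>|b(0)|$, then $c(b)\le\sqrt C$. If $c=c(b)<1$, then any $C_1\in\big(\frac{1+2c}{2+c},1\big)$ works in (ii) and any $C\in\big(\frac{7+8c}{8+7c},1\big)$ works in (iv).
\end{theorem}

\noindent
Condition (iii) is little more than a restatement of (ii), so only two implications require an idea. For (i)$\Rightarrow$(iii) we multiply $b$ by its reflection in a diameter. This is a classical device, borrowed from the usual proof of Lindel\"of's theorem on asymptotic values \cite[Theorem 12.10]{Ru}. For (iii)$\Rightarrow$(iv) we observe that, moving outwards along a radius, $|b|$ can decrease only at points within a fixed hyperbolic distance of $E_b^*$.

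Condition (iii) has several antecedents. The bound on radii ending in the spectrum goes back, for inner functions, to A. Volberg and S. Treil \cite{VT} and A. Aleksandrov \cite{A1}; see also \cite[Lemma 2.4]{BN}. Criteria of the same kind for Blaschke products with zeros in a Stolz angle and for singular inner functions are deduced from the inner case of Theorem \ref{thm1} in \cite[Corollary 3 and Theorem 6]{NR}. The topology of high sublevel sets has also been studied by lifting paths. O. Ivrii and M. Urba\'nski \cite{IU} characterize one-component inner functions as coverings over an annulus. Recently S. Looi \cite{L} and P. Ma \cite{M} have built retractions of $\D$ onto sublevel sets from a lower bound on the hyperbolic derivative, and \cite{L} concludes that these sets are contractible. We have not found the starlikeness in (iv) in earlier work.

Condition (iii) also removes the stopping time argument from the description by the de Branges-Rovnyak kernels
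$$
k_z(w):=\frac{1-\overline{b(z)}b(w)}{1-\bar zw},\qquad z,w\in\D .
$$
This description is \cite[Theorem 1.3]{BN}, and it extends a result of Aleksandrov \cite{A2}.

\begin{theorem}[Bellavita and Nicolau]\label{thm3}\
\begin{enumerate}[label=\alph*)]
\item If $b$ is one-component, there is $A=A(b)$ such that $\|k_z\|_\infty\le A\,k_z(z)$ for all $z\in\D$.
\item If Condition (a) of Definition \ref{def1} holds for some $0<C<1$, and $(1-|z|^2)\|k_z\|_\infty\to0$ as $|b(z)|\to1$, then $b$ is one-component.
\end{enumerate}
\end{theorem}

\noindent
The results of \cite{BN} on boundary derivatives and Clark measures are not considered here.

Section \ref{sec2} contains three elementary lemmas. Theorem \ref{thm2}, and with it Theorem \ref{thm1}, is proved in Section \ref{sec3}. The application to Theorem \ref{thm3} is given in Section \ref{sec4}.

\section{Preliminary results}\label{sec2}

For $z,w\in\D$ and $a\in\overline\D$ put
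$$
\rho(z,w):=\Big|\frac{z-w}{1-\bar wz}\Big|,\qquad P(z,a):=\frac{1-|z|^2}{|1-\bar az|^2},
$$
so that $1-\rho(z,w)^2=(1-|w|^2)P(z,w)$. Two standard facts will be used; see \cite[Chapters I and II]{Ga}. The first is Schwarz's Lemma in the following form: for $c,\delta\in[0,1)$,
\begin{equation}\label{eq:schwarz}
|b(w)|\le c\ \text{ and }\ \rho(z,w)\le\delta\quad\Longrightarrow\quad|b(z)|\le\frac{c+\delta}{1+c\delta}.
\end{equation}
The second is the inner-outer factorization, which after taking moduli reads
\begin{equation}\label{eq:fact}
|b(z)|^2=\prod_n\Big(1-(1-|z_n|^2)P(z,z_n)\Big)\cdot\exp\Big(-2\int_{\partial\D}P(z,\xi)\,d\sigma_b(\xi)\Big).
\end{equation}
All the factors lie in $[0,1]$. Since $1-\prod x_j\le\sum(1-x_j)$ for such numbers, and $1-e^{-x}\le x$, it follows that
\begin{equation}\label{eq:upper}
1-|b(z)|^2\le2\int_{E_b}P(z,a)\,d\sigma_b(a).
\end{equation}

The first lemma is the well known description of the spectrum. We include its proof for completeness.

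\begin{lemma}\label{lem1}
$E_b=\{z_n\}\cup\overline{\spec(b)}$. Consequently, Condition (a) of Definition \ref{def1} is equivalent to $E_b\subseteq\overline{\Omega_C}$.
\end{lemma}

\begin{proof}
Clearly $E_b\cap\D=\{z_n\}$. If $\xi\in\partial\D\setminus E_b$, then (\ref{eq:upper}) shows that $|b(z)|\to1$ as $z\to\xi$. Thus $\overline{\spec(b)}\subseteq E_b$. Conversely, let $J$ be an open arc disjoint from $\spec(b)$. The zeros do not accumulate at any point of $J$, and $|b(r\xi)|\to1$ locally uniformly on $J$ as $r\to1$. By (\ref{eq:fact}), the Poisson integral $h$ of $\sigma_b|_{\partial\D}$ satisfies $0\le h\le\log|b|^{-1}$. As $h(r\xi)\,dm(\xi)$ tends weak-$*$ to $\sigma_b|_{\partial\D}$, we get $\sigma_b(J)=0$. Hence $J\cap E_b=\emptyset$. For the last assertion, note that $\Omega_C$ contains the zeros and, $b$ being an open map, has the same closure as $\{|b|\le C\}$.
\end{proof}

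\noindent
The next lemma is the reflection argument. It takes the place of Hall's Lemma.

\begin{lemma}\label{lem2}
If $|b|\le M$ on a path $\gamma\subset\D$ from $0$ to $a$, then $|b|\le\sqrt M$ on the segment $[0,a]$.
\end{lemma}

\begin{proof}
After a rotation we may assume $a\ge0$. Let $\Gamma$ be the closed path which goes from $0$ to $a$ along $\gamma$ and returns along the mirror image of $\gamma$ in the real axis. The analytic function $g(z):=b(z)\overline{b(\bar z)}$ satisfies $|g|\le M$ on $\Gamma$. Let $x\in[0,a]\setminus\Gamma$. Along $\gamma$ the argument of $z-x$ changes by an odd multiple of $\pi$, and it changes by the same amount on the way back. So $\Gamma$ has nonzero winding number about $x$, and $x$ lies in a bounded component of $\C\setminus\Gamma$. This component is relatively compact in $\D$, and the Maximum Principle yields $|g(x)|\le M$. Thus $|b|^2=|g|\le M$ on all of $[0,a]$.
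\end{proof}

\noindent
The last lemma says that $P(\cdot,a)$ decreases along radii, except near the segment $[0,a]$. The same kernels are compared in \cite{NR} and \cite[Claim 3.1]{BN}, but only up to multiplicative constants. Having an exact inequality is what makes the conformal mapping unnecessary.

\begin{lemma}\label{lem3}
Let $z=r\xi$ and $w=s\xi$, where $\xi\in\partial\D$ and $0\le r<s<1$. If $a\in\overline\D$ and $P(w,a)\ge P(z,a)$, then $\rho(z,ra)\le\sqrt3/2<7/8$.
\end{lemma}

\begin{proof}
Put $d=|1-\bar az|>0$. Since $|\bar aw-\bar az|\le s-r$, the hypothesis gives
$$
(1-s^2)d^2\ge(1-r^2)|1-\bar aw|^2\ge(1-r^2)\big(d^2-2(s-r)d\big).
$$
Rearranging and dividing by $(s-r)d$, we find $(s+r)d\le2(1-r^2)$, and so $rd\le1-r^2$. Therefore $|1-r\bar az|\le1-r+rd\le2(1-r^2)$, and
\[
1-\rho(z,ra)^2=\frac{(1-r^2)(1-r^2|a|^2)}{|1-r\bar az|^2}\ge\frac14 .\qedhere
\]
\end{proof}

\section{Inner-Outer Factorization}\label{sec3}

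\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Write $c=c(b)$.

\medskip\noindent
(i)$\Rightarrow$(iii). Let $C$ be as in Definition \ref{def1}. By Lemma \ref{lem1}, $E_b\subseteq\overline{\Omega_C}$; in particular $\Omega_C$ is not empty. Fix $p\in\Omega_C$ and put
$$
M:=\max\Big\{C,\ \max_{[0,p]}|b|\Big\}<1 .
$$
Since $\Omega_C$ is open and connected, every $a\in\Omega_C$ is joined to the origin by a path in $[0,p]\cup\Omega_C$. By Lemma \ref{lem2}, $|b(ta)|\le\sqrt M$ for $0\le t\le1$. By continuity this remains true for $a\in\overline{\Omega_C}$, as long as $ta\in\D$. Hence $c\le\sqrt M<1$. If $|b(0)|<C$ we can take $p=0$, and then $M=C$.

\medskip\noindent
(iii)$\Rightarrow$(iv). Let $\frac{7+8c}{8+7c}<C<1$. Then $C>c$, so $E_b^*\subseteq\Omega_C$ and $\spec(b)\subseteq E_b\subseteq\overline{\Omega_C}$. Suppose that $w\in\Omega_C$ and that some $z\in[0,w]$ is not in $\Omega_C$. Then $|b(w)|<|b(z)|$, and (\ref{eq:fact}) forces $P(w,a)>P(z,a)$ for at least one $a\in E_b$. By Lemma \ref{lem3}, the point $|z|a\in E_b^*$ satisfies $\rho(z,|z|a)\le7/8$. Now (\ref{eq:schwarz}) gives $|b(z)|\le\frac{7+8c}{8+7c}<C$, a contradiction. So $\Omega_C$ is starlike.

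\medskip\noindent
(iv)$\Rightarrow$(i). Starlike sets are connected.

\medskip\noindent
(ii)$\Rightarrow$(iii). Let $a\in E_b\setminus\{0\}$ and $0<t<1$. The square $Q(ta)$ is a neighbourhood of $a$ in $\overline\D$, so $\sigma_b(Q(ta))>0$ and therefore $|b(ta)|<C_1$. If $0\in E_b$, then $b(0)=0$. By continuity, $c\le C_1$.

\medskip\noindent
(iii)$\Rightarrow$(ii). Suppose that $\sigma_b(Q(z))>0$ and choose $a\in E_b\cap Q(z)$. The point $z'=|z|a/|a|$ belongs to $E_b^*$ and $|z-z'|\le(1-|z|)/2$, so that $\rho(z,z')\le1/2$. By (\ref{eq:schwarz}), $|b(z)|\le\frac{1+2c}{2+c}$. Thus (\ref{eq:box}) holds for every $C_1>\frac{1+2c}{2+c}$.
\end{proof}

\noindent
The last two paragraphs are unchanged if the squares are taken to be closed. The proof also gives the following extension of \cite[Corollary 2]{NR} to bounded functions.

\begin{corollary}\label{cor1}
Suppose that Condition (a) of Definition \ref{def1} holds and that $\Omega_C$ has finitely many components. Then $b$ is one-component.
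\end{corollary}

\begin{proof}
Choose a point $p_j$ in each component, and take $M\in[C,1)$ with $|b|\le M$ on all the segments $[0,p_j]$. The argument for (i)$\Rightarrow$(iii) again gives $c(b)\le\sqrt M$.
\end{proof}

\section{Reproducing kernels}\label{sec4}

Consider the function
$$
F(z):=\int_{E_b}\frac{d\sigma_b(\zeta)}{|1-\bar\zeta z|^2},\qquad z\in\D,
$$
and put $U=(1-|z|^2)F(z)$. By (\ref{eq:fact}), $|b(z)|^2\le e^{-U}\le(1+U)^{-1}$. Together with (\ref{eq:upper}), this shows that
\begin{equation}\label{eq:diag}
|b(z)|^2F(z)\le k_z(z)\le2F(z).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm3}]
\emph{a)} By Theorem \ref{thm2}, $c=c(b)<1$. If $|b(z)|\le1/2$, then $\|k_z\|_\infty\le3/(1-|z|^2)\le4k_z(z)$. In view of (\ref{eq:diag}), it is therefore enough to show that
\begin{equation}\label{eq:goal}
|k_z(w)|\le\frac{384}{1-c^2}\,F(z),\qquad z,w\in\D .
\end{equation}
Fix $z$ and let $d\in(0,2)$ be the minimum of $|1-\bar\zeta z|$ over $\zeta\in E_b$, attained at $\zeta=a$.

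Assume first that $|w-z|\le d/2$. Then $|1-\bar\zeta w|\ge|1-\bar\zeta z|/2$ for $\zeta\in E_b$, so $F(w)\le4F(z)$. The Schwarz-Pick inequality $\rho(b(z),b(w))\le\rho(z,w)$ can be written as $|k_z(w)|^2\le k_z(z)k_w(w)$. With (\ref{eq:diag}) it gives $|k_z(w)|\le4F(z)$.

Assume now that $|w-z|>d/2$, so that $|k_z(w)|\le2/|w-z|\le4/d$. Consider $v=(1-d/2)a\in E_b^*$. Since $1-|a|\le d$ and $|z-a|\le d$, we have
$$
d/2\le1-|v|\le3d/2,\qquad|z-v|\le3d/2 .
$$
Hence $|1-\bar\zeta z|\le|1-\bar\zeta v|+3d/2\le4|1-\bar\zeta v|$ for all $\zeta\in\overline\D$, and so $F(v)\le16F(z)$. By (\ref{eq:upper}),
$$
1-c^2\le1-|b(v)|^2\le2(1-|v|^2)F(v)\le96\,d\,F(z).
$$
This bounds $4/d$ by the right-hand side of (\ref{eq:goal}).

\medskip\noindent
\emph{b)} As in \cite{BN}, we evaluate the kernel on the sublevel set. Let $z=ta\in E_b^*$, with $a\in E_b$ and $0\le t\le1$. By Lemma \ref{lem1} we can let $w\to a$ within $\Omega_C$, which gives
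$$
\|k_z\|_\infty\ge\frac{1-C}{1-t|a|^2}\ge\frac{1-C}{1-|z|^2}.
$$
By the hypothesis, $|b|$ must then stay away from $1$ on $E_b^*$. Thus $c(b)<1$, and $b$ is one-component by Theorem \ref{thm2}.
\end{proof}

\end{document}
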